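# The volume of strong-unfaithful distributions for arbitrary DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uhler, Raskutti, Bühlmann and Yu bounded the proportion of linear Gaussian models on a DAG that are not $\lambda$-strong-faithful by $C\lambda^k$, with undetermined constants $C$ and $k$. We find the exact exponent for every DAG, with explicit upper and lower bounds. It equals $1/2$ if the graph contains a simple configuration, which we call a gate, and $1$ otherwise. In the first case we also find the exact logarithmic factor. For every $s<1/2$ we further prove the bound $C_s^p\lambda^s$, uniformly over all DAGs on $p$ nodes. Both the range of $s$ and the exponential dependence on $p$ are optimal.

## 1. Introduction

Methods such as the PC-algorithm [10] learn a directed acyclic graph (DAG) by testing partial correlations. Their uniform guarantees require the nonzero partial correlations to stay away from zero. We study how often this requirement fails.

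Let $G=(V,E)$ be a DAG on $V=\{1,\dots,p\}$ with at least one edge. Paths do not repeat vertices, and each vertex counts among its own ancestors and descendants. An interior vertex of a path is a *collider* if both of its path edges point into it. A path *$d$-connects* its ends given $S$ if its colliders are ancestors of $S$ and its other vertices lie outside $S$. If such a path joins $i$ and $j$, we call the triple $(i,j,S)$ $d$-connected.

**Definition 1.1** ([13]). A Gaussian distribution that is Markov to $G$ is *$\lambda$-strong-faithful* if $|\operatorname{corr}(X_i,X_j\mid X_S)|>\lambda$ for every $d$-connected triple.

Let $\mathcal V_G(\lambda)$ be the proportion of edge weights in $[-1,1]^E$ for which this fails, with unit error variances. Uhler, Raskutti, Bühlmann and Yu [12, Theorem 5.1] proved a general bound $\mathcal V_G(\lambda)\le C\lambda^k$. Its constants come from the Łojasiewicz inequality and are left undetermined. They also gave lower bounds for rooted trees, cycles and $K_{2,p-2}$.

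Lin, Uhler, Sturmfels and Bühlmann [9] showed that $\mathcal V_G(\lambda)$ has order $\lambda^\ell\log^{m-1}(1/\lambda)$ as $\lambda\to0$, where $(\ell,m)$ is a real log canonical threshold. They computed this pair for trees without colliders and for small complete DAGs, and they studied tripartite graphs and bow-ties. Draisma [5] gave a sufficient condition for a partial correlation hypersurface to be smooth, which settles all complete DAGs. To our knowledge, neither the value of $\ell$ nor an explicit upper bound was known for general $G$.

The exponent turns out to depend on the following configuration.

**Definition 1.2.** For nonadjacent vertices $u,v$, let $D(u,v)$ consist of their common children and all descendants of these children. An edge $w\to z$ is a *gate* if, for some nonadjacent $u,v$, we have $z\in D(u,v)$ and $w$ is the only parent of $z$ in $D(u,v)\cup\{u,v\}$.

Gates can be detected in polynomial time. A DAG whose skeleton is a tree has a gate exactly when some collider has a child. Complete DAGs have no gates, and neither do the three families in [12].

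We prove the following for every DAG.

- The exponent $\ell$ equals $1/2$ if $G$ has a gate and $1$ otherwise, with explicit two-sided bounds (Theorem 5.1).
- If $G$ has a gate, then $m$ is the largest number of repeated irreducible factors in the numerator of a partial correlation (Theorem 5.3).
- $\mathcal V_G(\lambda)\le C_s^p\lambda^s$ for all $s<1/2$, with $C_s$ independent of $G$ (Theorem 5.4). This is optimal in both respects.

Section 2 gives examples and Section 3 fixes notation. Section 4 describes the polynomials involved. Section 5 derives the volume bounds, and Section 6 lists what remains open. The propositions of Section 4 are proved in Section 7.

## 2. Example: a collider with descendants

Consider $1\to3\leftarrow2$ followed by the chain $3\to4\to\dots\to p$, where $p\ge4$. Write $a_{uv}$ for the weight of $u\to v$. Up to a factor bounded away from $0$ and $\infty$, the quantity $|\operatorname{corr}(X_1,X_2\mid X_p)|$ equals

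$$|a_{13}a_{23}|\,(a_{34}a_{45}\cdots a_{p-1,p})^2. \tag{1}$$

The dependence between $X_1$ and $X_2$ travels down the chain and back, so the weights of the chain are squared. The volume where (1) is at most $\lambda$ has order $\lambda^{1/2}\log^{p-4}(1/\lambda)$. Every edge of the chain is a gate. For $p=4$, adding the edge $1\to4$ removes the gate, and Theorem 5.1 shows that the exponent becomes $1$.

A single partial correlation need not have exponent $1/2$ or $1$. Take the eight-node DAG whose edges are those appearing in

$$a_{16}a_{24}a_{45}a_{67}\,(a_{56}a_{67}-a_{34}a_{37}a_{45}a_{58}^2).$$

This polynomial is the numerator of $\operatorname{corr}(X_1,X_2\mid X_7,X_8)$, up to sign. It is homogeneous of degree three in $(a_{45},a_{67})$, so its exponent is at most $2/3$. It has no repeated factor, so its exponent exceeds $1/2$ by Proposition 4.5. The dichotomy is therefore a property of the union over all triples.

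## 3. General problem setup

Order the vertices topologically, and let

$$X_v=\sum_{u\to v}a_{uv}X_u+\varepsilon_v,\qquad \varepsilon\sim\mathcal N(0,I).$$

The weights $a_{uv}$ are independent and uniform on $[-1,1]$. The symbols $\mathbb P$ and $\mathbb E$ refer to the weights. We write $\Theta,\Theta_1,\Theta_2,\dots$ for further independent variables, uniform on $[0,1]$. Throughout, $0<\lambda<1$.

Put $M=I-A$ with $A=(a_{uv})$, and let $m_v$ be row $v$ of $M$. The concentration matrix is $K=MM^T$. For a set $U$ of rows and a set $C$ of columns, define

$$\Gamma(U,C)=\det(M_{U,C}M_{U,C}^T)=\sum_{T\subseteq C,\ |T|=|U|}\det(M_{U,T})^2,$$

with $\Gamma(\emptyset,C)=1$. Since $M_{U,U}$ is unitriangular,

$$\Gamma(U,C)\ge1\quad\text{whenever } U\subseteq C. \tag{2}$$

For a triple $(i,j,S)$, put $R=V\setminus(S\cup\{i,j\})$ and $P=\det K_{iR,jR}$. Taking a Schur complement gives

$$\rho:=|\operatorname{corr}(X_i,X_j\mid X_S)|=\frac{|P|}{\sqrt{\Gamma(R+i,V)\,\Gamma(R+j,V)}}.$$

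The triple is $d$-connected if and only if $P\not\equiv0$ [10, 11].

We have $1\le|m_v|^2\le1+\operatorname{outdeg}(v)\le p$. Set $\Delta=(1+|E|/p)^p$. Hadamard's inequality, the AM–GM inequality and (2) give

$$\frac{|P|}{\Delta}\le\rho\le|P|,\qquad \rho\ge\frac{|P|}{p\,\Gamma(R,V)}. \tag{3}$$

The quantity $\mathcal V_G(\lambda)$ is the probability that $\rho\le\lambda$ for some $d$-connected triple. There are at most $p^22^p$ triples. Let $\mathcal A_G(\lambda)$ be the corresponding probability when $i,j$ are adjacent and $|S|$ is at most the maximal degree of $G$. It measures the failure of *adjacency-faithfulness* [12].

## 4. Algebraic description of the partial correlations

Fix a $d$-connected triple. Let $H$ be the bipartite graph with *rows* $R\cup\{i,j\}$ and *columns* $V$, in which row $r$ is joined to column $c$ if $c=r$ or $r\to c$. A *route* is a path

$$\gamma=(i=r_0,\ c_1,\ r_1,\ \dots,\ c_n,\ r_n=j)$$

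in $H$. Let $U_\gamma\subseteq R$ and $C_\gamma\subseteq V$ be the rows and columns that it does not use, and put $\Gamma_\gamma=\Gamma(U_\gamma,C_\gamma)$. Note that $n+|U_\gamma|=|R|+1\le p$.

Part (i) below is a variant of the path expansions in [11, 12]. Part (ii) says that each route bounds $P$ from below in distribution, regardless of cancellation with other routes. Averaging step by step along a path is in the spirit of the fractional moment method [1].

**Proposition 4.1.**

(i) $P=\sum_\gamma(-1)^{n-1}\,\Gamma_\gamma\prod_{t=1}^nM_{r_{t-1}c_t}M_{r_tc_t}$. In particular, some route has $\Gamma_\gamma\not\equiv0$.

(ii) For every route and every nonincreasing $\varphi:[0,\infty)\to[0,\infty]$,
$$\mathbb E\,\varphi(|P|)\le\mathbb E\,\varphi(\Theta_1\cdots\Theta_{2n}\Gamma_\gamma).$$

Let $N(U,C)$ count the matchings in $H$ of all rows of $U$ into columns of $C$. Expand $\det(M_{U,T})^2$. Cross terms have mean zero, because distinct entries of a row are orthogonal and rows are independent. As for the Godsil–Gutman estimator [6], it follows that

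$$3^{-|U|}N(U,C)\le\mathbb E\,\Gamma(U,C)\le N(U,C). \tag{4}$$

Part (ii) of the next proposition adapts Barvinok's argument for permanents [2].

**Proposition 4.2.** Let $\Gamma=\Gamma(U,C)\not\equiv0$, let $0<s<1/2$, and let $k\ge1$ be an integer. Then:

(i) $\mathbb E\,\Gamma^{-s}\le(1-2s)^{-|U|}$;

(ii) $\mathbb E\,\Gamma^{-s}\le\big(\tfrac{2}{1-2s}\big)^{|U|}(\mathbb E\Gamma)^{-s}$ and $\mathbb E\,\Gamma^k\le(2k)^{k|U|}(\mathbb E\Gamma)^k$.

The combinatorial part of the argument consists in choosing a good route. We need two different choices.

**Proposition 4.3.** If $G$ has no gate, then $i$ and $j$ are joined by a path in $G$ whose colliders lie in $S$ and whose other vertices lie outside $S$. Consequently, some route has $\Gamma_\gamma\ge1$ everywhere.

**Proposition 4.4.** In every DAG, some route satisfies $\mathbb E\,\Gamma_\gamma\ge384^{-p}\,\mathbb E\,\Gamma(R,V)$.

Finally, we describe the repeated factors of $P$. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants as the argument tends to $0$.

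**Proposition 4.5.** We can write $P=h_1^2\cdots h_m^2\,g$, where $m\ge0$, the $h_k$ are irreducible over $\mathbb R$, $g$ has no repeated factor, and $h_1,\dots,h_m,g$ involve disjoint sets of variables. Moreover, for some $\eta>0$,
$$\mathbb P(|h_k|\le t)\asymp t,\qquad \mathbb P(|g|\le t)=O(t^{1/2+\eta}).$$

The exponent $1/d$ for polynomials of degree $d$ in each variable is familiar from sublevel set estimates [4]. The point here is the strict gain $\eta$. The upper bound for $h_k$ is a real counterpart of the theorem that irreducible multilinear polynomials have rational singularities [3]. We give direct proofs of both.

## 5. Bounds on the volume

**Theorem 5.1 (The exponent of every DAG).** Put $\ell=1/2$ if $G$ has a gate and $\ell=1$ otherwise. For $0<s<\ell$,

$$(3/4)^{p/2}\,\lambda^\ell\ \le\ \mathcal V_G(\lambda)\ \le\ p^22^p\,(1-s/\ell)^{-2\ell p}\,(\Delta\lambda)^s .$$

In particular, if $L=\log(1/(\Delta\lambda))>2p$, then

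$$\mathcal V_G(\lambda)\le p^22^p\,(\Delta\lambda)^\ell\Big(\frac{eL}{2p}\Big)^{2\ell p}.$$

In addition, $\mathcal V_G(\lambda)\ge1-(1-\lambda)^{|E|}$ for every DAG.

Thus $\mathcal V_G(\lambda)=\lambda^{\ell+o(1)}$. The last inequality extends the bound for trees in [12] to all DAGs.

*Proof. Upper bound.* Fix a $d$-connected triple. By Proposition 4.1(ii), every route satisfies

$$\mathbb E|P|^{-s}\le(1-s)^{-2n}\,\mathbb E\,\Gamma_\gamma^{-s}\qquad(0<s<1). \tag{5}$$

If there is no gate, the route of Proposition 4.3 gives $\mathbb E|P|^{-s}\le(1-s)^{-2p}$.

If there is a gate, take any route with $\Gamma_\gamma\not\equiv0$. Since $(1-s)^2\ge1-2s$, Proposition 4.2(i) gives
$$\mathbb E|P|^{-s}\le(1-2s)^{-n-|U_\gamma|}\le(1-2s)^{-p}.$$

In both cases, (3), Markov's inequality and a union bound prove the claim. The second upper bound is the choice $s=\ell(1-2p/L)$.

*Lower bound for every DAG.* For an edge $u\to v$, condition on all ancestors of $v$ other than $u$ and $v$. The marginal on the ancestors of $v$ is the model of the induced subgraph. Its concentration matrix has $K_{vv}=1$, $K_{uv}=-a_{uv}$ and $K_{uu}\ge1$. Hence

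$$\rho\le|a_{uv}|. \tag{6}$$

The weights are independent, so $\mathcal V_G(\lambda)\ge1-(1-\lambda)^{|E|}\ge\lambda$.

*Lower bound with a gate.* Let $w\to z$ be a gate for $u,v$. Put $D=D(u,v)$, $x=a_{wz}$ and $Z=V\setminus(D\cup\{u,v\})$. The vertex $z$ is not a common child of $u$ and $v$, so $w\in D$. Some common child is an ancestor of $z$, so $(u,v,Z\cup\{z\})$ is $d$-connected.

The set $V\setminus D$ is closed under taking ancestors. Within it, $u$ and $v$ are nonadjacent and have no common child. Therefore $X_u$ and $X_v$ are independent given $X_Z$. Also,
$$X_z=xX_w+\varepsilon_z+(\text{a linear function of }X_Z).$$

Condition on $X_Z$ and standardize $X_u$ and $X_v$. Let $\alpha,\beta$ be their covariances with $X_w$, and let $\sigma^2\ge\alpha^2+\beta^2$ be the variance of $X_w$. Conditioning further on $X_z$ gives

$$\rho=\frac{x^2|\alpha\beta|}{\sqrt{(1+x^2(\sigma^2-\alpha^2))(1+x^2(\sigma^2-\beta^2))}}\le x^2\,\Sigma_{ww}, \tag{7}$$

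where $\Sigma_{ww}\ge1$ is the unconditional variance of $X_w$. This variance does not depend on $x$. Its mean is the sum of $3^{-\text{length}}$ over all directed paths ending at $w$, which is at most $(4/3)^p$. By Jensen's inequality,
$$\mathcal V_G(\lambda)\ge\lambda^{1/2}\,\mathbb E\,\Sigma_{ww}^{-1/2}\ge(3/4)^{p/2}\lambda^{1/2}.\qquad\square$$

Gates do not affect the exponent for adjacency-faithfulness.

**Corollary 5.2.** For every DAG and $\Delta\lambda\le1$,
$$\lambda\le\mathcal A_G(\lambda)\le p^22^p\,\Delta\lambda\Big(1+\log\frac1{\Delta\lambda}\Big).$$

*Proof.* If $i\to j$, the route (row $i$, column $j$, row $j$) has $\Gamma_\gamma\ge1$ by (2). Hence $\mathbb P(|P|\le t)\le\mathbb P(\Theta_1\Theta_2\le t)=t(1+\log(1/t))$, and (3) gives the upper bound.

For the lower bound, apply (6) to the first vertex $v$ that has a parent. All its proper ancestors are parents, so the conditioning set is small enough. $\square$

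**Theorem 5.3 (The logarithmic factor).** Suppose that $G$ has a gate. Let $m$ be the largest number of distinct repeated irreducible factors of $P$, over all $d$-connected triples. Then $m\ge1$ and
$$\mathcal V_G(\lambda)\asymp\lambda^{1/2}\log^{m-1}(1/\lambda).$$

*Proof.* By (3) and (7), the triple constructed from a gate has $|P|=O(x^2)$ on the cube. So $x^2$ divides $P$, and $m\ge1$.

By (3) and a union bound, it suffices to estimate $\mathbb P(|P|\le\lambda)$ for each triple. Write $P=h_1^2\cdots h_k^2g$ as in Proposition 4.5. If $k=0$, the probability is $O(\lambda^{1/2+\eta})$.

Let $k\ge1$. The factors are independent, and each $|h_b|$ lies stochastically between two constant multiples of $\Theta$. Hence
$$\mathbb P(|h_1\cdots h_k|\le t)\asymp t\log^{k-1}(1/t).$$
Take $t=(\lambda/|g|)^{1/2}$ and average over $g$. Since $g$ is bounded and $\mathbb E|g|^{-1/2}<\infty$, we get $\mathbb P(|P|\le\lambda)\asymp\lambda^{1/2}\log^{k-1}(1/\lambda)$. $\square$

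For dense graphs, $\Delta$ can be as large as $e^{cp\log p}$. The next theorem removes all dependence on the number of edges.

**Theorem 5.4 (Uniform upper bound).** For each $0<s<1/2$ there is a constant $C_s$ such that every DAG on $p$ nodes satisfies
$$\mathcal V_G(\lambda)\le C_s^{\,p}\,\lambda^s .$$
Explicitly, $\mathcal V_G(\lambda)\le p^3\,34^p\,\lambda^{1/4}$.

*Proof.* Choose an integer $k\ge1$ such that $1/s'=1/s-1/k>2$. Fix a $d$-connected triple, put $\Gamma=\Gamma(R,V)$, and take the route of Proposition 4.4. By (5) and Proposition 4.2(ii),
$$\mathbb E|P|^{-s'}\le\Big(\frac2{1-2s'}\Big)^p(\mathbb E\Gamma_\gamma)^{-s'}.$$
The last inequality in (3) and Hölder's inequality now give
$$\mathbb E\rho^{-s}\le p^s\,(\mathbb E\Gamma^k)^{s/k}\,(\mathbb E|P|^{-s'})^{s/s'}
\le p^s\Big[384\cdot2k\cdot\Big(\frac2{1-2s'}\Big)^{1/s'}\Big]^{ps}.$$
Markov's inequality and a union bound finish the proof.

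For $s=1/4$, take $k=1$ and $s'=1/3$. The factor $2k$ is then unnecessary, and $384\cdot6^3<17^4$. $\square$

By (1), Theorem 5.4 fails at $s=1/2$. To see that the exponential factor is needed, call a path in $G$ *isolated* if it has no chord in the skeleton and no vertex off the path has two parents on it.

**Theorem 5.5 (Lower bound from a path).** If $G$ has an isolated path with $L$ edges, then
$$\mathcal V_G(\lambda)\ge\mathbb P(\Theta_1\cdots\Theta_L\le\lambda)=\lambda\sum_{k=0}^{L-1}\frac{\log^k(1/\lambda)}{k!}.$$

*Proof.* Let $i,j$ be the ends of the path. Let $S$ consist of its colliders and all vertices off the path. Then $H$ contains exactly one route, and this route uses every row. By Proposition 4.1(i), $|P|$ is the product of the $L$ absolute edge weights along the path. Now apply (3). $\square$

By the law of large numbers, this bound tends to $1$ when $L\to\infty$ and $\lambda\ge e^{-(1-\epsilon)L}$. A chain has $L=p-1$. Hence $C_s^p$ in Theorem 5.4 cannot be replaced by $e^{o(p)}$.

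### 5.1. Scaling with the sample size

Guarantees for the PC-algorithm with $n$ observations use thresholds near $n^{-1/2}$ [8, 13]. Let $\lambda_n=n^{-1/2+o(1)}$. For a fixed graph, Theorem 5.1 shows that strong-faithfulness fails with probability $n^{-1/4+o(1)}$ if there is a gate and $n^{-1/2+o(1)}$ otherwise.

For growing graphs $G_n$ on $p_n$ nodes, Theorems 5.4 and 5.5 give:

- If $p_n\le(\log n)/30$, then $\mathcal V_{G_n}(\lambda_n)\to0$, whatever the graphs are.
- If $G_n$ has an isolated path with at least $(1/2+\epsilon)\log n$ edges, then $\mathcal V_{G_n}(\lambda_n)\to1$.

Every path in a tree is isolated. Deleting a source from a DAG whose skeleton is a cycle leaves an isolated path with $p-2$ edges. So the critical size for chains and cycles has order $\log n$, and no DAG fails at a smaller order. The necessary conditions obtained in [12] for these two families were $p_n=o((n/\log n)^{1/2})$ and $p_n=o((n/\log n)^{1/4})$.

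## 6. Discussion

Only two exponents occur, and one can read off from the graph which of them applies. The exponent, and the logarithmic factor in Theorem 5.3, are unchanged under any prior on the cube whose density is bounded above and below by positive constants.

Two refinements for graphs without gates remain open. First, we bound the power of the logarithm but do not determine it. Second, we do not know whether Theorem 5.4 extends to all $s<1$ for such graphs. Theorem 5.1 gives this extension when $|E|=O(p)$, with $C_s$ depending on the average degree.

## 7. Proofs

**Lemma 7.1.** Let $F=\sum_k\beta_k\xi_k$, where the $\beta_k$ are fixed and the $\xi_k$ are independent and uniform on $[-1,1]$, except that one of them may be the constant $1$. Put $\|F\|^2=\mathbb EF^2$.

(i) For each $k$, $|F|$ stochastically dominates $|\beta_k|\Theta$.

(ii) $|F|$ stochastically dominates $\|F\|\Theta/2$.

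(iii) $\mathbb EF^{2q}\le(2q)^q\|F\|^{2q}$ for every integer $q\ge1$.

*Proof.* Write $F=\beta_0+Y$, where $\beta_0$ is the constant term, and let $\sigma^2=\mathbb EY^2$. The case $\sigma=0$ is trivial. Otherwise $Y$ has an even log-concave density.

(i) If $\xi_k$ is random, condition on the other variables. For the constant term, scale so that $\beta_0=-1$. The density of $Y$ is nonincreasing on $[0,\infty)$, so for $t<1$,
$$\mathbb P(|Y-1|\le t)\le\frac{2t}{1+t}\,\mathbb P(0\le Y\le1+t)\le t.$$

(ii) An even log-concave density with variance $\sigma^2$ is at most $1/(\sqrt2\sigma)$ [7]. If $\sigma\ge\|F\|/\sqrt2$, this gives $\mathbb P(|F|\le t\|F\|)\le2t$. Otherwise $|\beta_0|\ge\|F\|/\sqrt2$, and (i) applies.

(iii) The even moments of a centered uniform variable are at most those of a Gaussian with the same variance. Therefore $(\mathbb EF^{2q})^{1/(2q)}\le|\beta_0|+\sqrt{2q-1}\,\sigma\le\sqrt{2q}\,\|F\|$. $\square$

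**Proof of Proposition 4.1.** For $U\subseteq R$, let $m_U$ be the exterior product of the rows in $U$. Restricting all vectors to the coordinates in $C$, define
$$B(r;U,C)=\langle m_r\wedge m_U,\ m_j\wedge m_U\rangle,\qquad B'(c;U,C)=\langle e_c\wedge m_U,\ m_j\wedge m_U\rangle,$$
for rows $r\notin U\cup\{j\}$ and columns $c\in C$. Then $P=B(i;R,V)$, and

$$B(r;U,C)=\sum_{c\in C}M_{rc}\,B'(c;U,C), \tag{8}$$

$$B'(c;U,C)=M_{jc}\,\Gamma(U,C-c)-\sum_{r\in U}M_{rc}\,B(r;U-r,C-c). \tag{9}$$

Equation (8) is linearity. For (9), note that only the terms of $m_j\wedge m_U$ containing $e_c$ contribute. The factor $e_c$ comes either from $m_j$ or from some $m_r$. In the second case, exchanging it with $m_j$ produces the minus sign. Iterating (8) and (9) proves (i).

The right side of (8) is a linear form in row $r$ of $M$, and its coefficients do not involve that row. The right side of (9) is a linear form in column $c$, and its coefficients do not involve that column. Follow the given route, conditioning at each step on all entries outside the current row or column. Lemma 7.1(i) lets us replace the linear form by an independent $\Theta$ times the coefficient selected by the route. The function $x\mapsto\mathbb E\varphi(\Theta x)$ is again nonincreasing, so the step can be repeated. After $2n$ steps, the remaining coefficient is $\Gamma_\gamma$. This proves (ii). $\square$

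**Proof of Proposition 4.2.** (i) By (4), there is a matching of $U$ onto some $T\subseteq C$, and $\Gamma\ge\det(M_{U,T})^2$. Expand this determinant one row at a time, applying Lemma 7.1(i) to the matched entry. Each row costs a factor $\mathbb E\Theta^{-2s}=(1-2s)^{-1}$.

(ii) Let $Q$ be a nonzero positive semidefinite quadratic form in the entries of one row. Then $Q/\mathbb EQ$ is a convex combination of terms $F^2/\|F\|^2$, with $F$ as in Lemma 7.1. That lemma and the convexity of $x^{-s}$ and $x^k$ give
$$\mathbb EQ^{-s}\le\frac2{1-2s}(\mathbb EQ)^{-s},\qquad \mathbb EQ^k\le(2k)^k(\mathbb EQ)^k.$$
The determinant $\Gamma$ is a positive semidefinite form in each row, and it remains so after averaging over other rows. Apply the two inequalities successively to the rows of $U$. $\square$

**Proof of Proposition 4.3.** *Step 1: two disjoint paths.* Let $u,v$ be nonadjacent, let $D=D(u,v)$, and let $q\in D$. We show that there are directed paths from $u$ and from $v$ to $q$, with interiors in $D$, that meet only at $q$.

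Since there is no gate, every vertex of $D$ has at least two parents in $D\cup\{u,v\}$. Begin with two such edges into $q$. As long as one of the two paths starts in $D$, the later of the two starting vertices lies in $D$, because $u$ and $v$ precede all of $D$. Extend that path backwards to a parent in $D\cup\{u,v\}$ other than the start of the other path. At every stage, all vertices other than the starts come after both starts. So the paths stay disjoint, and they eventually start at $u$ and $v$.

*Step 2: a closure property.* Call a path starting at $i$ *tight* if its colliders lie in $S$ and its other interior vertices lie outside $S$. If it ends in $S$, we also require its last edge to point into its end. Initial segments of tight paths are tight.

Let $Y$ be the set of ends of tight paths, including $i$. Let $\mathrm{An}$ be the set of ancestors of $S\cup\{i\}$. For $y\notin S$, let $\mathrm{De}(y)$ be the set of ends of directed paths from $y$ that avoid $S$ except possibly at their end. We claim that

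$$y\notin S\ \text{ and }\ \mathrm{De}(y)\cap\mathrm{An}\cap Y\ne\emptyset\quad\Longrightarrow\quad y\in Y. \tag{10}$$

Take a tight path ending in $\mathrm{De}(y)\cap\mathrm{An}$. Each of its vertices is an ancestor of an end or of a collider, so it lies in $\mathrm{An}$. Stop the path at its first vertex $z$ in $\mathrm{De}(y)$, and call the result $\tau$. Let $\beta$ be a directed path from $y$ to $z$ as in the definition of $\mathrm{De}(y)$. It meets $\tau$ only at $z$.

If $z=i$, or $z\in S$, or the last edge of $\tau$ points out of $z$, then $\tau$ followed by the reverse of $\beta$ is tight, and $y\in Y$.

Otherwise $z\notin S$ and $\tau$ ends with an edge $u\to z$. Here $u\notin S$, and the part of $\tau$ up to $u$ avoids $\mathrm{De}(y)$. In particular, $i\notin\mathrm{De}(y)$. Let $z'$ be the first vertex of $\beta$ that is a child of $u$. If $z'=y$, then following $\tau$ to $u$ and stepping to $y$ gives a tight path. If not, let $v$ precede $z'$ on $\beta$. There is no edge $u\to v$, by the choice of $z'$. There is no edge $v\to u$, since $u\notin\mathrm{De}(y)$. So $u,v$ are nonadjacent and $z'\in D:=D(u,v)$.

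Since $z'\in\mathrm{An}$, the set $D$ meets $S\cup\{i\}$. Let $q$ be the first vertex of this intersection in the topological order. Every vertex of $D$ up to and including $q$ lies in $\mathrm{De}(y)$: it is reached from $y$ through $v$, a common child of $u$ and $v$, and earlier vertices of $D$. Hence $q\neq i$, so $q\in S$.

Now follow $\tau$ to $u$, descend to $q$ and ascend to $v$ along the paths of Step 1, and follow $\beta$ backwards to $y$. No vertex is repeated. Indeed, the first part avoids $\mathrm{De}(y)$, everything after $u$ lies in $\mathrm{De}(y)$, and the last part consists of ancestors of $v$ and so avoids $D$. The only new collider is $q$, and no other new vertex lies in $S$. The path is therefore tight, which proves (10).

*Step 3: reaching $j$.* Let $i=y_0,\dots,y_L=j$ be a $d$-connecting path. We show by induction that $y_t\in Y$.

If $y_t\to y_{t+1}$, then $y_t\notin S$. A tight path to $y_t$ either already contains $y_{t+1}$ or extends to it.

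If $y_t\leftarrow y_{t+1}$, then $y_{t+1}\notin S$ and $y_t\in\mathrm{De}(y_{t+1})$. Following the arrows from $y_t$ back along the path leads to $i$ or to a collider, so $y_t\in\mathrm{An}$. Now (10) applies.

Thus there is a tight path from $i$ to $j$. Use its vertices outside $S$ as rows. Join consecutive rows through the column of the collider between them or, if they are consecutive on the path, through the column of the head of their edge. These columns are distinct, so we obtain a route. All its columns lie on the path, while $U_\gamma$ avoids the path. Hence $U_\gamma\subseteq C_\gamma$, and (2) gives $\Gamma_\gamma\ge1$. $\square$

**Proof of Proposition 4.4.** By (4), it suffices to find a route with
$$N(U_\gamma,C_\gamma)\ge128^{-p}N(R,V).$$
We use shortest exchange paths, as in matroid theory.

Fix a matching $\nu$ of $R$ into the columns, and call the unused columns *free*. Form a digraph with an arc from each row of $H$ to each adjacent column, and from each column $\nu(r)$ to the row $r$. Write $\Rightarrow$ for reachability in this digraph.

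*Step 1: a chain of exchanges.* We show that there are rows $i=r_0,r_1,\dots,r_n=j$, with $r_t\in R$ for $0<t<n$, and free columns $z_1,\dots,z_n$ such that

$$r_{t-1}\Rightarrow z_t\quad\text{and}\quad r_t\Rightarrow z_t\qquad(1\le t\le n). \tag{11}$$

Let $C_0$ be the set of columns that reach no free column, and put $U_0=\nu^{-1}(C_0)$. All neighbors of $U_0$ lie in $C_0$, and $|U_0|=|C_0|$. So every matching that covers $R$ matches $U_0$ onto $C_0$.

Take a route $(r_0,c_1,\dots,c_n,r_n)$ with $\Gamma_\gamma\not\equiv0$, and a matching of $U_\gamma$ into $C_\gamma$. Adding the edges $r_{t-1}c_t$ gives a matching that covers $R+i$. If some $c_t$ lay in $C_0$, then $r_{t-1}\in U_0$, hence $c_{t-1}\in C_0$, and so on. This would lead to $i\in U_0$, which is impossible. Thus every $c_t$ reaches a free column $z_t$, and (11) holds.

*Step 2: two new matchings.* Choose a sequence satisfying (11) with $n$ minimal. Let $\pi_t$ be a shortest directed path from $r_{t-1}$ to $z_t$. If $t<t'$, no vertex of $\pi_t$ reaches a vertex of $\pi_{t'}$. Otherwise $r_{t-1}\Rightarrow z_{t'}$, and the sequence could be shortened. In particular, the paths are disjoint.

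Match every row on these paths to the column that follows it, and keep $\nu$ elsewhere. This gives a matching $\nu_1$ of $R+i$ onto
$$\big(\nu(R)\cup\{z_1,\dots,z_n\}\big)\setminus\{\nu(r_1),\dots,\nu(r_{n-1})\}.$$
Symmetrically, shortest paths from $r_t$ to $z_t$ give a matching $\nu_2$ of $R+j$ onto the same set.

Let $W_1$ and $W_2$ be the rows of $R$ on the first and second family of paths. List $W_1$ as $x_1,x_2,\dots$ in order along $\pi_1,\pi_2,\dots$. Suppose that $x_a$ is adjacent to $\nu(x_b)$ with $b>a$. Then $x_a\Rightarrow x_b$, so both rows lie on the same path. Since that path is shortest, $b=a+1$.

So $x_a$ has neighbors in $\nu(W_1)$ only among $\nu(x_1),\dots,\nu(x_{a+1})$. Matching the rows in order leaves at most two choices for each. Hence $H$ has at most $2^p$ matchings of $W_1$ onto $\nu(W_1)$. The same holds for $W_2$.

*Step 3: counting.* Make these choices for every $\nu$, and call
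$$\big(W_1,\ \nu(W_1),\ W_2,\ \nu(W_2),\ \{z_1,\dots,z_n\}\big)$$
the *type* of $\nu$. There are at most $32^p$ types. For a type that occurs, put $W=W_1\cup W_2$ and $C=\nu(W)\cup\{z_1,\dots,z_n\}$. By Step 2, at most $4^pN(R\setminus W,V\setminus C)$ matchings have this type. The most frequent type therefore satisfies
$$N(R\setminus W,V\setminus C)\ge128^{-p}N(R,V).$$

Take one $\nu$ of this type. Then $\nu_1$ and $\nu_2$ match $W+i$ and $W+j$ onto the same subset of $C$. In their symmetric difference, $i$ and $j$ are the only vertices of degree one. So it contains a route $\gamma$ with rows in $W\cup\{i,j\}$ and columns in $C$.

The matching $\nu_1$ sends the rows of $W$ off $\gamma$ to columns of $C$ off $\gamma$. Thus every matching of $R\setminus W$ into $V\setminus C$ extends to a matching of $U_\gamma$ into $C_\gamma$. Hence $N(U_\gamma,C_\gamma)\ge N(R\setminus W,V\setminus C)$. $\square$

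The last proof uses the Remez inequality in the following form. If a univariate polynomial has degree at most $d$ and largest absolute coefficient $J$, then it is at most $t$ in absolute value on a subset of $[-1,1]$ of measure $O_d((t/J)^{1/d})$. Applying this one variable at a time shows that every nonzero polynomial has a finite negative moment on the cube.

**Lemma 7.2.** Let $d\in\{1,2\}$. Let $f_1,\dots,f_k$ be real polynomials, not all zero, of degree at most $d$ in each variable. Suppose that no nonconstant $h$ has $h^d$ dividing all of them. Then, for the uniform measure on the cube and some $\eta>0$,
$$\mathbb P\big(\max_a|f_a|\le t\big)=O(t^{1/d+\eta}).$$

*Proof.* We use induction on the number of variables; the case of no variables is trivial. Single out one variable $x$, and call the others $y$. The coefficients of the $f_a$ as polynomials in $x$ again satisfy the hypothesis. Let $J(y)$ be their largest absolute value. By induction, $J^{-1/d}\in L^q$ for some $q>1$.

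Let $\mu(y,t)$ be the measure of $\{x\in[-1,1]:\max_a|f_a|\le t\}$. The Remez inequality gives $\mu=O((t/J)^{1/d})$.

The derivatives $\partial_x^bf_a$ with $0\le b<d$ are coprime in $\mathbb R(y)[x]$. Otherwise, by Gauss's lemma, the $d$th power of an irreducible polynomial would divide every $f_a$. Clearing denominators in Bézout's identity gives a nonzero polynomial $\delta(y)$ with
$$\max_{a,\ b<d}|\partial_x^bf_a|\ge|\delta(y)|\quad\text{on the cube}.$$

Let $t<|\delta(y)|$. If $d=1$, then $\mu=0$. If $d=2$, the set measured by $\mu$ is covered by the sets $\{|f_a|\le t,\ |\partial_xf_a|\ge|\delta|\}$, and each of these has measure at most $4t/|\delta|$. In both cases $\mu=O((t/|\delta|)^{2/d})$, and this bound is trivial for $t\ge|\delta|$.

A weighted geometric mean of the two bounds gives
$$\mu=O\big(t^{(1+\theta)/d}\,J^{-(1-\theta)/d}\,|\delta|^{-2\theta/d}\big).$$
For small $\theta>0$, the right side is integrable in $y$ by Hölder's inequality. $\square$

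**Proof of Proposition 4.5.** The Cauchy–Binet formula gives
$$P=\sum_T\det M_{iR,T}\,\det M_{jR,T}.$$
Each minor is multilinear, so $P$ has degree at most two in every variable. Degrees add under multiplication. Hence a repeated irreducible factor $h$ is multilinear, has multiplicity exactly two, and shares no variable with $P/h^2$. This gives the factorization. Lemma 7.2 with $d=2$ gives the estimate for $g$.

Write $h=xh'+h''$, where $x$ is a variable occurring in $h$ and $h',h''$ do not involve $x$. Since $h$ is irreducible, $h'$ and $h''$ are coprime. By Lemma 7.2 with $d=1$, the function $1/\max(|h'|,|h''|)$ is integrable. The Remez inequality in $x$ then gives $\mathbb P(|h|\le t)=O(t)$.

For the lower bound, we first show that $h(0)=0$. We use the diagonal scaling of [5], namely $(\omega\cdot a)_{uv}=a_{uv}\omega_v/\omega_u$. It replaces $M$ by $\operatorname{diag}(\omega)^{-1}M\operatorname{diag}(\omega)$, so
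$$\omega_i\omega_j\prod_{r\in R}\omega_r^2\cdot P(\omega\cdot a)=\sum_T\Big(\prod_{c\in T}\omega_c^2\Big)\det M_{iR,T}\,\det M_{jR,T}.$$

As a polynomial in any one $\omega_c$, the right side has the form $\Phi_0+\Phi_1\omega_c^2$. It therefore has no repeated nonzero root over the algebraic closure of the field generated by the other variables. But $h(\omega\cdot a)^2$ divides it as a Laurent polynomial in $\omega$. So $h(\omega\cdot a)$ is a monomial in $\omega$ times $h(a)$.

If $h(0)\ne0$, this monomial equals $1$. Setting $\omega_v=\epsilon^v$ and letting $\epsilon\to0$ would then show that $h$ is constant, a contradiction.

Since $h$ is multilinear, $\mathbb Eh=h(0)=0$. So $h$ is positive on one small ball in the open cube and negative on another of the same radius. Every segment joining corresponding points of the two balls contains a zero of $h$. Since $h$ is Lipschitz, each such segment contains an interval of length at least $ct$ on which $|h|\le t$, for all small $t$. Fubini's theorem gives $\mathbb P(|h|\le t)\ge c't$. $\square$
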